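\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}

\title{Asymptotics at infinity for the nonstationary Stokes system in a cone: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kozlov and Rossmann described the behavior at infinity of solutions of the nonstationary Stokes system in a
three-dimensional cone. We give a short proof of their theorem, with the full range of weights, the formulas for the
coefficients and the pointwise estimates of the kernels. The proof needs only the leading term of the boundary layer
and classical results on stationary problems.
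\end{abstract}

\section*{Introduction}

For stationary Stokes flow near conical points, an asymptotic theory has long been available
(see \cite{kmr-01,mr-10}). The corresponding theory for the problem
\begin{eqnarray} \label{stokes1}
&& \partial_t u-\Delta u+\nabla p=f,\quad -\nabla\cdot u=g\ \mbox{ in }K\times\R_+,\\ \label{stokes2}
&& u=0\ \mbox{ on }\partial K\times\R_+,\quad u|_{t=0}=0
\end{eqnarray}
in a cone $K\subset\R^3$ is due to Kozlov and Rossmann. They proved unique solvability in \cite{kr-16} and found the
asymptotics of the solutions at infinity in \cite{kr} and near the vertex in \cite{kr-v}. Our aim is a short proof of the
main result of \cite{kr}, namely Theorem 3.4 of that paper together with the kernel estimates of its Lemma 3.1.

The result is formulated in the spaces $V_\delta^l$ with the norm
\[
\|u\|_{V_\delta^l}=\Big(\sum_{k\le l}\int_K r^{2(\delta-l+k)}\,|\nabla^k u|^2\,dx\Big)^{1/2},\qquad r=|x|.
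\]
Suppose that the solution has a weight exponent $\beta<\frac12$, while the data also admit an exponent $\gamma>\frac12$.
Then, for a certain range of $\beta$ and $\gamma$,
\[
(u,p)(x,t)=\sum_j\int_0^t\!\int_K G_j(x,y,t-\tau)\,(f,g)(y,\tau)\,dy\,d\tau+(v,q)(x,t),
\]
where the remainder has the exponent $\gamma$ and is estimated by the corresponding norm of the data. The finitely many
kernels $G_j$ come from the homogeneous harmonic functions $h$ in $K$ with zero Neumann data. The precise
statement is Theorem \ref{main} below.

The proof in \cite{kr}, which is the only one known to us, rests on the weighted solvability theory of \cite{kr-16} for the
Laplace transformed problem with the parameter $s$. Its central step is a recursive construction of approximate solutions of
arbitrary order, which consist of power-logarithmic terms and boundary layers. These are used to build growing solutions of the homogeneous
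problem (we call them dual solutions) and, together with estimates in weighted H\"older spaces, to bound them pointwise.
We need neither the solvability theory nor the recursion nor the weighted H\"older spaces. They are replaced by three observations.

First, we keep the weight at the vertex fixed and vary only the weight at infinity. The basic estimate is then the
energy inequality, and the single explicit term $\big(-s^{-1}(1-e^{-\nu\sqrt s})\nabla h,\,h\big)$, where $\nu$ is the distance
to $\partial K$, is accurate enough for the whole range of $\gamma$. Second, a dual solution is obtained from this term by cutting its
discrepancy into dyadic pieces and subtracting the corresponding energy solutions. Third, a dual solution is holomorphic
in $s$ and homogeneous under the parabolic scaling. By Cauchy's inequality, its $L_2$ estimates therefore survive the application of
$r\partial_r$. This gains the half power of $r$ which is needed for the sharp pointwise bound.

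Several ideas are taken over from Kozlov and Rossmann: the form of the kernels, the boundary layer $e^{-\nu\sqrt s}$, and the
gain of half a power of $r$ by means of the Neumann problem for the pressure (\cite[Lemmas 2.4--2.6]{kr-16},
\cite[Lemma 2.5]{kr}). Energy solutions appear in \cite[Theorem 1.1]{kr-16}. The coefficients are computed, as in
\cite[Lemma 2.7]{kr}, by the method of Maz'ya and Plamenevskii \cite{mp-77}. The third observation is related to the
dilation analyticity of spectral theory \cite{ac}. No result of \cite{kr-16} or \cite{kr} is assumed.

Section 1 lists the classical results which we use and treats the energy solution. In Section 2, we obtain the
asymptotics for the problem with a parameter. Section 3 contains the kernel estimates and the main theorem. The kernel
estimates include the case of a harmonic function of degree one, which is left out in \cite[Lemma 3.1]{kr}.

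\section{Energy solutions of the problem with a parameter}

Let $K=\{x\in\R^3:\ \omega=x/r\in\Omega\}$, where $\Omega$ is a domain on the unit sphere with boundary of class
$C^{2,\sigma}$, $0<\sigma<1$. For a pair $W=(u,p)$, we put
\[
L_sW=(su-\Delta u+\nabla p,\ -\nabla\cdot u).
\]
The parameter $s$ ranges over $\Sigma={\mathbb C}\setminus(-\infty,0]$, and $L_0$ is the stationary operator.
The constants hidden in the sign $\lesssim$ are locally uniform with respect to $s\in\Sigma$.

\subsection{Spaces with a fixed weight at the vertex}

We write $\|\cdot\|$ for the norm in $L_2(K)$, $\rho=\min(r,1)$ and $K_R=\{x\in K:\ R<r<2R\}$. The words ``locally'' and
``compact support'' refer to the set $\overline K\setminus\{0\}$. Let $\eta=\eta(r)$ be a smooth function equal to $0$ for $r\le1$ and to $1$
for $r\ge2$, and let $\zeta=1-\eta$. A pair $W=(u,p)$ is called {\em admissible} if it belongs locally to $H^2\times H^1$
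and $u=0$ on $\partial K\setminus\{0\}$.

Put $w_\delta=\rho\,(1+r)^\delta$. The space $\cE_\delta$ of admissible pairs $W$ and the space $\cF_\delta$ of data $F=(f,g)$
are defined by the norms
\begin{eqnarray*}
\|W\|_{\cE_\delta}&=&\big\|w_\delta\big(\rho^{-2}|u|+\rho^{-1}|\nabla u|+|\nabla^2u|+r^{-1}|p|+|\nabla p|\big)\big\|,\\
\|F\|_{\cF_\delta}&=&\big\|w_\delta\big(|f|+r^{-1}|g|+|\nabla g|\big)\big\|+\|\eta g\|_{(V_{-\delta}^1)^*}.
\end{eqnarray*}
These spaces decrease as $\delta$ grows. Near the vertex, $\cE_\delta$ coincides with $V_1^2\times V_1^1$ for every $\delta$.
The operator $L_s:\cE_\delta\to\cF_\delta$ is bounded, since $\int_K\varphi\,\nabla\cdot u\,dx=-\int_Ku\cdot\nabla\varphi\,dx$ for
$\varphi$ with compact support. The bilinear form
\[
\langle F,W\rangle=\int_K(f\cdot u+g\,p)\,dx:=\lim_{R\to\infty}\int_K\zeta(r/R)\,(f\cdot u+g\,p)\,dx
\]
is bounded on $\cF_\delta\times\cE_{-\delta}$. All integrals containing $g$ are understood in this way. In particular,
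$\int_Kg\,dx=\langle F,(0,1)\rangle$ is defined if $\delta>\frac12$. Radial cut-off functions show that elements with compact support are dense in
$\cE_\delta$ and $\cF_\delta$. Hence
\begin{equation}\label{green}
\langle L_sW,W'\rangle=\langle L_sW',W\rangle\quad\mbox{for }W\in\cE_\delta,\ W'\in\cE_{-\delta}.
\end{equation}

\subsection{Classical results on stationary problems}

{\em Local estimates} (see \cite{adn} and \cite[Chapter IV]{galdi}). Let $B_x$ and $B'_x$ be the intersections of $K$ with the balls
of radii $\rho(x)/4$ and $\rho(x)/2$ about $x\in K$. Suppose that $W$ is locally in $H^1\times L_2$, that $u=0$ on
$\partial K\setminus\{0\}$, and that $L_sW=(f,g)$ is locally in $L_2\times H^1$. Then $W$ is admissible and
\begin{equation}\label{loc1}
\big\|\,|\nabla^2u|+|\nabla p|\,\big\|_{L_2(B_x)}\lesssim
\big\|\,|f|+|\nabla g|+\rho^{-1}|\nabla u|+\rho^{-2}|u|\,\big\|_{L_2(B'_x)}.
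\end{equation}
If $L_sW=0$, then, with $\rho=\rho(x)$,
\begin{equation}\label{loc2}
\sum_{k\le2}\rho^{k-1}|\nabla^ku(x)|+\rho\,|\nabla p(x)|\lesssim\rho^{-3/2}\,\big\|\,|\nabla u|+\rho^{-1}|u|\,\big\|_{L_2(B'_x)}.
\end{equation}
These are the usual $L_2$ and Schauder estimates after dilation by $1/\rho(x)$, with $s\rho^2u$ as a lower order term.
The constants do not depend on $x$.

\medskip
{\em The Stokes system in $K$.} Consider the operator pencil whose eigenvalues are the numbers $\lambda$ for which $L_0W=0$ has a
nonzero admissible solution $(r^\lambda A(\omega),r^{\lambda-1}B(\omega))$. Its smallest positive eigenvalue $\lambda_1$ satisfies
$\lambda_1\le1$ and is the only one in the strip $-1-\lambda_1<\re\lambda\le\lambda_1+\varepsilon$ if $\varepsilon>0$ is small.
Put $d=1$ if $\lambda_1=1$ and this eigenvalue has a generalized eigenvector, and $d=0$ otherwise. Then the Jordan chains at $\lambda_1$ have
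length at most $d+1$ (see \cite[Theorems 5.3.1, 5.3.2, 5.4.1]{kmr-01}). Thus, Kondrat'ev's theory (\cite{kon}, \cite[Chapter 3]{np-94}) gives
the following assertions.
\begin{itemize}
\item[(S1)] For $\frac12-\lambda_1<\delta<\frac32+\lambda_1$, the operator $L_0$ is an isomorphism from the space of admissible pairs in
$V_\delta^2\times V_\delta^1$ onto $V_\delta^0\times V_\delta^1$. The inverses agree on common data.
\item[(S2)] If such data $F$ also lie in $V_{\delta'}^0\times V_{\delta'}^1$, $\delta'=\frac12-\lambda_1-\varepsilon$, then
\[
L_0^{-1}F=\sum_{k=0}^d(\log r)^k\big(r^{\lambda_1}A_k(\omega),r^{\lambda_1-1}B_k(\omega)\big)+W',
\]
where $(A_k,B_k)\in H^2(\Omega)\times H^1(\Omega)$ and $W'\in V_{\delta'}^2\times V_{\delta'}^1$ are bounded by the two norms of $F$.
\end{itemize}

{\em The Neumann problem in $K$.} Let $\phi_1,\phi_2,\ldots\in C^{2,\sigma}(\overline\Omega)$ be a real orthonormal basis of Neumann
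eigenfunctions of the Beltrami operator in $\Omega$. We write the eigenvalues as $\mu_j(\mu_j+1)$, where $0=\mu_1<\mu_2\le\mu_3\le\cdots$,
and put $\mu_{-j}=-1-\mu_j$, $\phi_{-j}=\phi_j$. The functions
\[
h_j=r^{\mu_j}\phi_j(\omega),\qquad j=\pm1,\pm2,\ldots,
\]
are harmonic and have zero normal derivative. We call $\delta$ {\em regular} if $\delta-\frac12$ is none of the numbers $\mu_j$, and we put
$J(\delta,\gamma)=\{j:\ \delta-\frac12<\mu_j<\gamma-\frac12\}$. For the next assertion, see \cite[Section 6.1]{kmr-97}.
\begin{itemize}
\item[(N)] For regular $\delta$ and $\xi\in V_{1-\delta}^0$, the problem $-\Delta\varphi=\xi$, $\partial_n\varphi|_{\partial K}=0$ has a unique solution
$\varphi_\delta\in V_{1-\delta}^2$, and $\|\varphi_\delta\|_{V_{1-\delta}^2}\lesssim\|\xi\|_{V_{1-\delta}^0}$. If $\delta,\gamma$ are regular,
$-\frac12<\delta<\gamma$ and $\xi\in C_0^\infty(K)$, then
\[
\varphi_\delta=\varphi_\gamma+\sum_{j\in J(\delta,\gamma)}\frac{h_j}{1+2\mu_j}\int_K\xi\,h_{-j}\,dx.
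\]
\end{itemize}

\subsection{The energy solution}

\begin{Le}\label{reg}
Let $\delta\ne-\frac12$, and let $W$ be as in {\em(\ref{loc1})}. Suppose that $L_sW=(f,g)\in\cF_\delta$ and
$w_\delta(\rho^{-2}|u|+\rho^{-1}|\nabla u|)\in L_2(K)$. Then
\[
\|(u,p-p_*)\|_{\cE_\delta}\lesssim\big\|w_\delta\big(|f|+|\nabla g|+\rho^{-2}|u|\big)\big\|.
\]
Here $p_*$ is the mean of $p$ over $K_1$ if $\delta<-\frac12$. If $\delta>-\frac12$, it is the limit of the means over $K_{2^n}$ as $n\to\infty$,
which is zero for $W\in\cE_0$.
\end{Le}

P r o o f. We multiply (\ref{loc1}) by $w_\delta(x)$, square, and sum over a covering of bounded multiplicity. This estimates
$\|w_\delta(|\nabla^2u|+|\nabla p|)\|$, with the additional term $\|w_\delta\rho^{-1}\nabla u\|$ on the right. That term is at most
$\varepsilon\|w_\delta\nabla^2u\|+C_\varepsilon\|w_\delta\rho^{-2}u\|$ and can be absorbed.

It remains to prove the Hardy inequality $\|w_\delta r^{-1}(p-p_*)\|\lesssim\|w_\delta\nabla p\|$. Let $p_n$ be the mean of $p$ over $K_{2^n}$,
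$n\in{\mathbb Z}$, and let $a_n=2^{n/2}w_\delta(2^n)$. By Poincar\'e's inequality, $\sum a_n^2|p_{n+1}-p_n|^2\lesssim\|w_\delta\nabla p\|^2$, and it suffices
to bound $\sum a_n^2|p_n-p_*|^2$ by this sum. The number $a_n$ is comparable to $2^{3n/2}$ for $n\le0$ and to $2^{n(\delta+1/2)}$ for $n\ge0$.
Hence the telescoping sum leading from $p_n$ to $p_*$ runs in the direction of geometrically increasing weights, and Young's
convolution inequality gives the bound. \hfill$\Box$

\begin{Le}\label{energy}
The operator $L_s:\cE_0\to\cF_0$ has a bounded inverse $T_s$, which is holomorphic in $s\in\Sigma$. If $W\in\cE_0$ and $L_sW=(f,g)$, then
\begin{equation}\label{en}
\|W\|_{\cE_0}^2\lesssim\|\rho f\|^2+\|\rho\nabla g\|^2+\Big|\int_Kp\,\bar g\,dx\Big|.
\end{equation}
\end{Le}

P r o o f. We have $s\|u\|^2+\|\nabla u\|^2=\int_K(f\cdot\bar u-p\,\bar g)\,dx$. Since $s\in\Sigma$, the modulus of the left-hand side
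dominates $\|u\|^2_{H^1}$, and hence $\|\rho^{-1}u\|^2$ by Hardy's inequality. Thus
$\|\rho^{-1}u\|^2\lesssim\|\rho f\|^2+|\int_Kp\,\bar g\,dx|$, and Lemma \ref{reg} yields (\ref{en}). In particular,
$\|W\|_{\cE_0}\lesssim\|L_sW\|_{\cF_0}$.

It remains to solve $L_sW=(f,g)$ for data with compact support. Take $a\in C_0^\infty(\Omega)$ with integral $1$. The field
$\eta\,a(\omega)\,x/r^3$ lies in $H_0^1(K)$, and its divergence has compact support and integral $1$. In a bounded Lipschitz domain, every
$L_2$ function with mean zero is the divergence of an $H_0^1$ field \cite[Section III.3]{galdi}. Hence $-g$ is the divergence of a field
in $H_0^1(K)$. After subtracting this field, we obtain a weak solution $u\in H_0^1(K)$ from the Lax--Milgram lemma in the space of solenoidal
fields, and a pressure which is locally in $L_2$ from de Rham's theorem. By Lemma \ref{reg}, $(u,p-p_*)\in\cE_0$. Finally, $T_s$ is
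holomorphic because $L_s$ is affine in $s$. \hfill$\Box$

\section{Asymptotics for the problem with a parameter}

\subsection{Approximate solutions}

Let $\nu\in C^2(\overline K\setminus\{0\})$ be homogeneous of degree $1$, positive in $K$, and equal to the distance to $\partial K$ in a conical
neighborhood of $\partial K$. We put $E=e^{-\nu\sqrt s}$, $\kappa=\frac12\re\sqrt s>0$ and
\begin{equation}\label{Z}
Z_j=(U_j,h_j),\qquad U_j=-s^{-1}\big((1-E)\,\nabla h_j+E\,b_j\big).
\end{equation}
The reader may take $b_j=0$ throughout, and we do so for $j>0$. To include the singular functions of \cite{kr}
(see Remark \ref{compare}), we allow for $j<0$ any field $b_j(x)$ which is homogeneous of degree $\mu_j-1$, vanishes on
$\partial K\setminus\{0\}$ and has locally bounded derivatives up to order two.

For $\tau>0$, let $W^\tau(x)=(u(\tau x),\tau p(\tau x))$ and $F^\tau(x)=(\tau^2f(\tau x),\tau g(\tau x))$. Then
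\begin{equation}\label{scale}
L_{\tau^2s}W^\tau=(L_sW)^\tau,\quad\langle F^\tau,W^\tau\rangle=\tau^{-1}\langle F,W\rangle,\quad
Z_j(s)^\tau=\tau^{\mu_j+1}Z_j(\tau^2s).
\end{equation}
We also use the functions $\chi_n=\eta(2^{1-n}r)-\eta(2^{-n}r)$, $n\ge0$, whose sum is $1$ for $r\ge1$.

\begin{Le}\label{approx}
The pair $Z_j$ is admissible. With $(f,g)=L_sZ_j$, we have
\begin{eqnarray}
&&|\nabla^kU_j|\lesssim r^{\mu_j-1}\rho^{-k}\quad\mbox{for }k\le2,\label{Z1}\\
&&|f|+|g|+|\nabla g|\lesssim r^{\mu_j-2}e^{-\kappa\nu}\quad\mbox{for }r\ge1,\label{Z2}\\
&&\|\chi_nL_s(\eta Z_j)\|_{\cF_\delta}\lesssim2^{n(\delta+\mu_j-1/2)}\quad\mbox{for }n\ge0,\ \delta\in\R.\label{Z3}
\end{eqnarray}
In particular, $\eta Z_j\in\cE_\delta$ for $\delta<-\mu_j-\frac12$ and $L_s(\eta Z_j)\in\cF_\delta$ for $\delta<-\mu_j+\frac12$.
\end{Le}

P r o o f. We omit the index $j$. For $k\le2$, we have $|\nabla^kh|\lesssim r^{\mu-k}$. Since $h$ is harmonic, this implies
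$|\nabla^3h|\lesssim r^{\mu-2}/\nu$. As $|1-E|\lesssim\min(1,\nu)$, we get (\ref{Z1}). If $b=0$, then
\[
f=E\Big(\big(1-|\nabla\nu|^2+s^{-1/2}\Delta\nu\big)\nabla h+2s^{-1/2}(\nabla\nu\cdot\nabla)\nabla h\Big),\qquad
g=s^{-1/2}E\,\nabla\nu\cdot\nabla h.
\]
The homogeneous $C^1$ functions $1-|\nabla\nu|^2$ and $\nabla\nu\cdot\nabla h$ vanish on the boundary. Hence they are $O(\nu/r)$ and
$O(\nu r^{\mu-2})$, respectively, and (\ref{Z2}) follows from $\nu|E|\lesssim e^{-\kappa\nu}$. For the same reason,
$|\nabla^k(Eb)|\lesssim r^{\mu-2}e^{-\kappa\nu}$ for $r\ge1$, $k\le2$. Thus (\ref{Z2}) holds for every $b$.

In (\ref{Z3}), only the dual norm of $\chi_ng$ for $n\ge2$ requires an argument. The $L_1$ trace inequality on the curves parallel to
$\partial\Omega$ gives
\begin{equation}\label{layer}
\int_\Omega e^{-\kappa r\nu(\omega)}\,|\varphi|\,d\omega\lesssim r^{-1}\int_\Omega\big(|\nabla_\omega\varphi|+|\varphi|\big)\,d\omega.
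\end{equation}
Therefore, with $R=2^n$,
\[
\Big|\int_K\chi_n\,g\,\varphi\,dx\Big|\lesssim R^{\mu-2}\int_{K_{R/2}\cup K_R}\big(|\nabla\varphi|+r^{-1}|\varphi|\big)\,dx
\lesssim R^{\delta+\mu-1/2}\,\|\varphi\|_{V_{-\delta}^1},
\]
as required. \hfill$\Box$

\subsection{Decomposition of the solution}

\begin{Le}\label{shift}
Let $\delta,\gamma$ be regular, $-\frac12<\delta<\gamma$, and let $\gamma<\mu_j+\frac32$ for all $j\in J(\delta,\gamma)$. If $W\in\cE_\delta$ and
$L_sW\in\cF_\gamma$, then
\[
W=\sum_{j\in J(\delta,\gamma)}c_j\,\eta Z_{-j}+W',\qquad
\|W'\|_{\cE_\gamma}+\sum|c_j|\lesssim M:=\|W\|_{\cE_\delta}+\|L_sW\|_{\cF_\gamma}.
\]
\end{Le}

P r o o f. By Lemma \ref{approx}, $\eta Z_{-j}\in\cE_\delta$ and $L_s(\eta Z_{-j})\in\cF_\gamma$ for $j\in J(\delta,\gamma)$. Subtracting such terms thus
keeps the data in $\cF_\gamma$, and we can pass from $\delta$ to $\gamma$ in finitely many small steps. So let $\gamma\le\delta+\frac12$. Since
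$\|\zeta W\|_{\cE_\gamma}\lesssim M$, we may also assume that $W=0$ for $r<1$. Put $(f,g)=L_sW$.

1) {\em The pressure.} Let $\varphi\in H^2$ have compact support and zero normal derivative. We multiply the equation
$\nabla p=f-su-\nabla g-\curl\curl u$ by $\nabla\varphi$ and integrate by parts. This gives
\begin{equation}\label{neu}
-\int_Kp\,\Delta\varphi\,dx=\Lambda(\varphi):=\int_K\big((f-\nabla g)\cdot\nabla\varphi-s\,g\,\varphi\big)\,dx
-\int_{\partial K}(n\times\curl u)\cdot\nabla\varphi\,dS.
\end{equation}
The trace inequality, applied on unit balls to $\nabla u$ and on the sets $K_R$ to $\nabla\varphi$, yields
\[
\|r^\delta\nabla u\|_{L_2(\partial K)}\lesssim M,\qquad\|r^{1/2-\gamma}\nabla\varphi\|_{L_2(\partial K)}\lesssim\|\varphi\|_{V_{1-\gamma}^2}.
\]
Since $\gamma-\frac12\le\delta$ and only the region $r\ge1$ contributes, we get $|\Lambda(\varphi)|\lesssim M\|\eta(2r)\varphi\|_{V_{1-\gamma}^2}$.
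Hence (\ref{neu}) extends, by radial cut-off, to all $\varphi\in V_{1-\delta}^2$ with zero normal derivative. Moreover, the numbers
$c_j=\Lambda(h_j)/(1+2\mu_j)$, $j\in J(\delta,\gamma)$, are defined and satisfy $|c_j|\lesssim M$. For $\xi\in C_0^\infty(K)$, we insert $\varphi=\varphi_\delta$ into
(\ref{neu}) and obtain from (N)
\[
\Big|\int_K\Big(p-\sum c_jh_{-j}\Big)\,\xi\,dx\Big|=|\Lambda(\varphi_\gamma)|\lesssim M\,\|r^{1-\gamma}\xi\|.
\]
Consequently, the pair $W'=(v,q)=W-\sum c_j\eta Z_{-j}$, which vanishes for $r<1$, satisfies
\begin{equation}\label{q}
\|r^{\gamma-1}q\|+\|W'\|_{\cE_\delta}+\|L_sW'\|_{\cF_\gamma}\lesssim M.
\end{equation}

2) {\em The energy inequality.} Let $(f',g')=L_sW'$ and $m=r^\gamma\zeta(r/R)$, so that $|\nabla^km|\lesssim r^{\gamma-k}$ uniformly in $R$.
Then $L_s(mW')=(f_m,g_m)$, where
\[
f_m=mf'-2(\nabla m\cdot\nabla)v-v\,\Delta m+q\,\nabla m,\qquad g_m=mg'-v\cdot\nabla m.
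\]
By (\ref{q}), we have $\|f_m\|+\|\nabla g_m\|\lesssim M$ and
\[
\Big|\int_Kmq\,\bar g_m\,dx\Big|\le\|mq\|_{V_0^1}\,\|mg'\|_{(V_0^1)^*}+\|mv\|\,\|q\nabla m\|\lesssim M\,\|mW'\|_{\cE_0}.
\]
Thus (\ref{en}) gives $\|mW'\|_{\cE_0}\lesssim M$. Letting $R\to\infty$, we obtain $\|W'\|_{\cE_\gamma}\lesssim M$. \hfill$\Box$

\medskip
Let $j\ge1$. A pair $Y_j=(V_j,Q_j)$ is called a {\em dual solution} if
\[
L_sY_j=0\quad\mbox{and}\quad Y_j-\eta Z_j\in\cE_\delta\ \mbox{ for all }\delta<\tfrac12-\mu_j.
\]
For $j=1$, we take the constant pair $Y_1=Z_1=(0,\phi_1)$. The others are constructed in the next subsection.

\begin{Le}\label{coeff}
Let $W=\sum_{i\in J}c_i\,\eta Z_{-i}+W'$, where $W'\in\cE_\gamma$ and $J$ is a set of positive indices $i$ with
$\gamma-\frac32<\mu_i<\gamma-\frac12$. If $j\in J$ and $Y_j$ is a dual solution, then
\begin{equation}\label{cj}
c_j=-\frac s{1+2\mu_j}\,\langle L_sW,Y_j\rangle.
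\end{equation}
\end{Le}

P r o o f. Formula (\ref{green}), applied to $W\in\cE_{\gamma-1}$ and $Y_j-\eta Z_j\in\cE_{1-\gamma}$, gives
\[
\langle L_sW,Y_j\rangle=\langle L_sW,\eta Z_j\rangle-\langle L_s(\eta Z_j),W\rangle.
\]
The term $W'$ contributes nothing to the right-hand side, because $\eta Z_j\in\cE_{-\gamma}$. For $\eta Z_{-i}$ in place of $W$, both integrals
converge absolutely by (\ref{Z1}), (\ref{Z2}) and (\ref{layer}), since $\mu_j-\mu_i<1$. Their difference is the limit, as $R\to\infty$, of
\[
\int_{K\cap\{r=R\}}\Big(U_{-i}\cdot\partial_rU_j-U_j\cdot\partial_rU_{-i}+(h_{-i}U_j-h_jU_{-i})\cdot\omega\Big)\,dS.
\]
The first two terms give $O(R^{\mu_j-\mu_i-1})=o(1)$. By (\ref{layer}), an error of the same order arises if we replace $U$ by
$-s^{-1}\nabla h$ in the other terms. What remains is
\[
-s^{-1}(1+\mu_i+\mu_j)\,R^{\mu_j-\mu_i}\int_\Omega\phi_i\,\phi_j\,d\omega,
\]
and (\ref{cj}) follows by orthonormality. \hfill$\Box$

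\begin{Co}\label{expand}
Let $W\in\cE_\beta$ for some $\beta>-\frac12$, and let $F=(f,g)=L_sW\in\cF_\gamma$ with regular $\gamma$. Consider the two cases
\begin{itemize}
\item[{\em(a)}] $0\le\gamma<\frac32$, with $J=\{j\ge1:\ \mu_j<\gamma-\frac12\}$;
\item[{\em(b)}] $\frac12<\gamma<\mu_2+\frac32$ and $\int_Kg\,dx=0$, with $J=\{j\ge2:\ \mu_j<\gamma-\frac12\}$.
\end{itemize}
In either case,
\begin{equation}\label{exp}
W=\sum_{j\in J}c_j\,\eta Z_{-j}+W',\qquad\|W'\|_{\cE_\gamma}+\sum|c_j|\lesssim\|F\|_{\cF_\gamma}.
\end{equation}
\end{Co}

P r o o f. If $\beta<0$, then $J(\beta,0)$ is empty. So $W\in\cE_0$ by Lemma \ref{shift}, and $\|W\|_{\cE_0}\lesssim\|F\|_{\cF_\gamma}$ by
Lemma \ref{energy}. In case (a), we pass from $0$ to $\gamma$ by Lemma \ref{shift}. In case (b), we first pass from $0$ to a number $\delta$ slightly
greater than $\frac12$. The only coefficient which appears is $c_1=-s\,\phi_1\int_Kg\,dx=0$. Then we pass from $\delta$ to $\gamma$. \hfill$\Box$

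\subsection{Construction and estimates of the dual solutions}

\begin{Le}\label{dual}
Let $0<\mu_j<\mu_2+1$. Then a dual solution exists. It is unique if $\mu_j<1$, and unique up to a constant in the pressure if $\mu_j\ge1$.
It can be chosen so that $Y_j-\eta Z_j$ is a holomorphic function of $s\in\Sigma$ with values in $\cE_\delta$, $\delta<\frac12-\mu_j$, and
\begin{eqnarray}
&&Y_j(s)^\tau=\tau^{\mu_j+1}\,Y_j(\tau^2s),\label{Y1}\\
&&\|V_j-U_j\|_{H^1(K_R)}\lesssim R^{\mu_j-1/2}\quad\mbox{for }R\ge2.\label{Y2}
\end{eqnarray}
\end{Le}

P r o o f. Let $-\mu_2-\frac12<\delta<\frac12$, $\delta\ne-\frac12$. We claim that, for $F\in\cF_0$ with compact support, the pair $(u,p)=T_sF$ satisfies
\begin{equation}\label{neg}
\|(u,p-p_*)\|_{\cE_\delta}\lesssim\|F\|_{\cF_\delta}
\end{equation}
with $p_*$ as in Lemma \ref{reg}. For $\delta\ge0$, this is (\ref{exp}) with empty $J$. Let $\delta<0$ and $F'=(f',0)$, $f'\in C_0^\infty(K)$.
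Corollary \ref{expand} applies to $T_sF'$ with $\gamma=-\delta$, and $J$ is again empty. Hence, by (\ref{green}),
\[
\Big|\int_Kf'\cdot u\,dx\Big|=|\langle F,T_sF'\rangle|\lesssim\|F\|_{\cF_\delta}\,\|w_{-\delta}f'\|.
\]
This means that $\|w_\delta\rho^{-2}u\|\lesssim\|F\|_{\cF_\delta}$, and Lemma \ref{reg} gives (\ref{neg}).

The number $\delta_0=\frac12-\mu_j$ lies in the interval $(-\mu_2-\frac12,\frac12)$. We apply (\ref{neg}) and (\ref{Z3}) to
$(u_n,p_n)=T_s\big(\chi_nL_s(\eta Z_j)\big)$ with $\delta=\delta_0\pm\varepsilon$, where $\varepsilon>0$ is small. The lower sign shows that the series in
\[
Y_j=\eta Z_j-\sum_{n\ge0}\big(u_n,\,p_n-(p_n)_*\big)
\]
converges in $\cE_{\delta_0-\varepsilon}$, locally uniformly in $s$. Its terms are holomorphic and independent of $\varepsilon$. Thus $Y_j$ is a
holomorphic dual solution. Both signs together give
\[
\|u_n\|_{H^1(K_R)}\lesssim R^{-\delta_0}\min\big(2^n/R,\ R/2^n\big)^\varepsilon,
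\]
and summation over $n$ yields (\ref{Y2}).

If $Y=(V,Q)$ is the difference of two dual solutions, then $\int_Kf'\cdot V\,dx=\langle L_sY,T_sF'\rangle=0$ for all $F'$ as above. Hence $V=0$ and $Q$ is
constant. The pair $(0,1)$ lies in all $\cE_\delta$, $\delta<\delta_0$, exactly if $\mu_j\ge1$. In that case, we fix the constant by the condition
$\int_KQ_j\,e^{-r\sqrt s}\,dx=0$. This is possible and preserves holomorphy, since $\int_Ke^{-r\sqrt s}\,dx=2|\Omega|s^{-3/2}$.
By (\ref{scale}), $\tau^{-\mu_j-1}Y_j(s)^\tau$ is a dual solution for the parameter $\tau^2s$ with the same normalization. This proves (\ref{Y1}).
\hfill$\Box$

\medskip
For fixed $j$, we introduce the following majorants, in which $a=0$ refers to a velocity and $a=1$ to a pressure:
\begin{eqnarray*}
\Phi_{a,k}(r)&=&(1+r)^{-\mu_j-2+a(1-k)},\\
\Psi_{a,k}(r)&=&(1+r)^{\mu_j-1+a(1-k)}\,\Big(\frac r{1+r}\Big)^{\lambda_1-a-k}\Big(1+\log\frac{1+r}r\Big)^d.
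\end{eqnarray*}

\begin{Le}\label{point}
If $0\le\mu_j<\mu_2+1$, then $|\nabla^kV_j|\lesssim\Psi_{0,k}(r)$ for $k\le2$ and $|\nabla^kQ_j|\lesssim\Psi_{1,k}(r)$ for $k\le1$.
\end{Le}

P r o o f. The case $j=1$ is trivial, since $\lambda_1\le1$. Let $j\ge2$. We have $\zeta Y_j\in V_1^2\times V_1^1$, and
$L_0(\zeta Y_j)=(-sV_j,0)$ for $r<1$. Hence $L_0(\zeta Y_j)\in V_\delta^0\times V_\delta^1$ for all $\delta\ge-1$, and (S2) gives
\[
\big\|\,r^{-1}|V_j|+|\nabla V_j|+|Q_j|\,\big\|_{L_2(K_R)}\lesssim R^{\lambda_1+1/2}\,(1+|\log R|)^d\quad\mbox{for }R\le8.
\]
For $r\le3$, the assertion now follows from (\ref{loc2}) and from the inequality
$\sup_{K_R}|Q_j|\lesssim R^{-3/2}\|Q_j\|_{L_2(K_R)}+R\sup_{K_R}|\nabla Q_j|$.

To treat large $r$, put $z=V_j-U_j$. Differentiating (\ref{scale}) and (\ref{Y1}) with respect to $\tau$ at $\tau=1$, we get
\[
r\partial_r\nabla^kz=(\mu_j+1-k+2s\,\partial_s)\,\nabla^kz,\qquad k=0,1.
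\]
By Cauchy's inequality, $\partial_sz$ satisfies the same bound (\ref{Y2}) as $z$. The one-dimensional Sobolev inequality therefore gives
\[
\int_\Omega|\nabla^kz(R\omega)|^2\,d\omega\lesssim R^{-3}\int_{K_R}\big(|\nabla^kz|^2+|r\partial_r\nabla^kz|^2\big)\,dx\lesssim R^{2\mu_j-4}
\]
for $R\ge2$, $k=0,1$. Let $|x|\ge3$. Integration over the spherical layer of thickness $1$ containing $B'_x$ yields
$\|z\|_{H^1(B'_x)}\lesssim|x|^{\mu_j-1}$. By (\ref{Z1}), the same is true of $V_j$. Now (\ref{loc2}) gives
$|\nabla^kV_j|+|\nabla Q_j|\lesssim r^{\mu_j-1}$ for $k\le2$. As $\mu_j>0$, integration along rays gives $|Q_j|\lesssim r^{\mu_j}$. \hfill$\Box$

\subsection{An estimate of the remainder which is uniform in the parameter}

From now on, we assume that
\begin{equation}\label{range}
\tfrac12-\lambda_1<\beta<\tfrac12<\gamma<\lambda_1+\tfrac32,\qquad\gamma\mbox{ is regular},
\end{equation}
and that we are in one of the cases (a), (b) of Corollary \ref{expand}, with the set $J$ defined there. Then $\mu_j<\min(\lambda_1,\mu_2)+1$ for $j\in J$,
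so that the dual solutions are available.

Following \cite{kr}, we replace $\eta$ by a factor which is holomorphic in $s$. Let $\psi\in C^\infty(\R)$ have support in $[0,1]$, integral $1$ and
vanishing moments of orders $1,\ldots,N$, where $2N\ge\mu_j+2$ for $j\in J$ ($N=2$ always suffices). Denoting the Laplace transform by a tilde, we put
$\theta(x,s)=1-\tilde\psi(sr^2)$. In the closed right half-plane, $\tilde\psi$ and its derivatives decay faster than any power. By Taylor's formula,
\begin{equation}\label{theta}
|\nabla^k\theta|\le C\,|s|^{N+1}\,r^{2N+2-k}\,\max\big(1,e^{-r^2\re s}\big)\quad\mbox{for }k\le2,\ s\in{\mathbb C}.
\end{equation}
We use the norms
\[
|||W|||_\delta=\|u\|_{V_\delta^2}+|s|\,\|u\|_{V_\delta^0}+\|p\|_{V_\delta^1},\qquad
[F]_\delta=\|f\|_{V_\delta^0}+\|g\|_{V_\delta^1}+|s|\,\|g\|_{(V_{-\delta}^1)^*}.
\]

\begin{Th}\label{res}
Let $\re s\ge0$, $s\ne0$. Under the above assumptions, let $W$ be admissible, $F=L_sW$ and $|||W|||_\beta+[F]_\gamma<\infty$. Then
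\begin{equation}\label{dec}
W=-\sum_{j\in J}\frac s{1+2\mu_j}\,\langle F,Y_j\rangle\,\theta Z_{-j}+W'',\qquad|||W''|||_\gamma\le C\,[F]_\gamma,
\end{equation}
where $C$ does not depend on $s$ and $W$.
\end{Th}

P r o o f. By (\ref{scale}) and (\ref{Y1}), the decomposition is invariant under the substitution $(W,F,s)\to(W^\tau,F^\tau,\tau^2s)$, and both sides of the
estimate are multiplied by $\tau^{1/2-\gamma}$. So let $|s|=1$. We have $W\in\cE_\beta$ and $F\in\cF_\gamma$. Hence (\ref{exp}) holds with the coefficients (\ref{cj}).
We show that
\begin{equation}\label{pure}
|||W'|||_\gamma+\sum|c_j|\lesssim[F]_\gamma.
\end{equation}
This differs from (\ref{exp}) only in the weight at the vertex.

If $\gamma\le1$, then $\|F\|_{\cF_\gamma}\lesssim[F]_\gamma$, and it remains to estimate $\zeta W'$, where $W'=(v,q)$. Since $L_0(\zeta W')=F-(sv,0)$ for $r<1$,
the norm of $L_0(\zeta W')$ in $V_\gamma^0\times V_\gamma^1$ is $\lesssim[F]_\gamma+\|W'\|_{\cE_\gamma}$. Thus (S1) gives (\ref{pure}).

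If $\gamma>1$, then $|||\cdot|||_\gamma\lesssim\|\cdot\|_{\cE_\gamma}$. Put $W_0=(u_0,p_0)=\zeta L_0^{-1}F$. By (S1), applied with the exponents $\beta$ and $\gamma$, we have
$W_0\in\cE_\gamma$ and $|||W_0|||_\gamma\lesssim[F]_\gamma$. Since $L_s(W-W_0)=(-su_0,0)$ for $r<1$ and $\|ru_0\|\lesssim\|r^{\gamma-2}u_0\|$, it follows that
$\|L_s(W-W_0)\|_{\cF_\gamma}\lesssim[F]_\gamma$. Subtracting $W_0$ changes neither $\int_Kg\,dx$ nor the numbers (\ref{cj}), by (\ref{green}).
So (\ref{exp}) for $W-W_0$ gives (\ref{pure}).

Finally, $|||(\eta-\theta)Z_{-j}|||_\gamma\lesssim1$. This follows from (\ref{Z1}), together with (\ref{theta}) near the vertex and with the decay of $\tilde\psi$ at
infinity. \hfill$\Box$

\section{The nonstationary problem}

\subsection{Estimates of the kernels}

For $j\in J$, we define the $4\times4$ matrix
\[
\tilde G_j(x,y,s)=-\frac s{1+2\mu_j}\,\theta(x,s)\,Z_{-j}(x,s)\otimes Y_j(y,s).
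\]
For fixed $x$, its rows are holomorphic functions of $s$ with values in $\cE_{-\gamma}$. By (\ref{Y1}), they grow at most polynomially for $\re s\ge1$.
As in \cite{kr}, the inverse Laplace transform is
\[
G_j=\partial_t^mG_{j,m},\qquad G_{j,m}(x,y,t)=\frac1{2\pi i}\int_{\re s=1}e^{st}\,s^{-m}\,\tilde G_j(x,y,s)\,ds,
\]
where $m$ is large. It is a distribution supported in $t\ge0$, which may have a singular part at $t=0$. Accordingly, convolution in $t$ with $G_j$ means
convolution with $G_{j,m}$ followed by $\partial_t^m$. We split $G_j$ into blocks $G_j^{aa'}$, $a,a'\in\{0,1\}$, corresponding to the velocity and the pressure.
The blocks $G_j^{00},G_j^{01},G_j^{10},G_j^{11}$ are denoted by $K_u,H_u,K_p,H_p$ in \cite{kr}.

\begin{Le}\label{kernel}
For $j\in J$, $t>0$, $k\le2-a$ and $k'\le2-a'$,
\begin{equation}\label{G}
\big|\nabla_x^k\nabla_y^{k'}G_j^{aa'}(x,y,t)\big|\le C\,t^{-(3+a+a'+k+k')/2}\;
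\Phi_{a,k}\Big(\frac{|x|}{\sqrt t}\Big)\,\Psi_{a',k'}\Big(\frac{|y|}{\sqrt t}\Big).
\end{equation}
\end{Le}

P r o o f. Write $G=G_j^{aa'}$, $D=\nabla_x^k\nabla_y^{k'}$, $\Phi=\Phi_{a,k}(|x|)$ and $\Psi=\Psi_{a',k'}(|y|)$. By (\ref{scale}) and (\ref{Y1}),
$G(\tau x,\tau y,\tau^2t)=\tau^{-3-a-a'}G(x,y,t)$. So we may take $t=1$. Let $\Gamma$ be the boundary of the set
$\Sigma_1=\{s:\ |s|\ge1,\ |\arg s|\le3\pi/4\}$. By the same scaling, the bounds in (\ref{Z1}) and in Lemma \ref{point} hold throughout $\Sigma_1$ with
constants which grow at most like a power of $|s|$. Below, $M$ is a sufficiently large number.

If $r=|x|\le\frac12$, then (\ref{theta}) gives $|D\tilde G|\le C|s|^M\max(1,e^{-\re s/4})\,\Psi$ in $\Sigma_1$. For $t>\frac14$, the path of integration can therefore be moved to
$\Gamma$, and
\[
|DG(x,y,1)|=\frac1{2\pi}\Big|\int_\Gamma e^s\,D\tilde G\,ds\Big|\le C\,\Psi.
\]

Let $r>\frac12$. Now the growth of $\tilde\psi$ in the left half-plane may prevent this change of the path. We write $\tilde G=\theta\tilde P$, where
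$|D\tilde P|\le C|s|^M\,\Phi\Psi$ in $\Sigma_1$. Let $P$ and $P_m$ be the inverse transforms of $\tilde P$ and $s^{-m}\tilde P$, $m\ge M+2$, and let
$\psi_r(t)=r^{-2}\psi(t/r^2)$. Then
\[
G=P-(\partial_t^m\psi_r)*P_m.
\]
Integration over $\Gamma$ gives $|DP|\le C\,\Phi\Psi$ at $t=1$. The function $P_m$ vanishes for $t<0$, and integration over the line $\re s=1$ gives
$|DP_m|\le C\,\Phi\Psi$ for $0\le t\le1$. Since $|\nabla_x^l\partial_t^m\psi_r|\le Cr^{-l}$ and $r^{-l}\Phi_{a,k-l}(r)\le C\,\Phi$ for $l\le k$, the Leibniz rule yields the same bound for the
convolution at $t=1$. \hfill$\Box$

\subsection{The main theorem}

Let $W_\delta^{2,1}$ be the space of all $u\in L_2(\R_+,V_\delta^2)$ with $\partial_tu\in L_2(\R_+,V_\delta^0)$, equipped with the natural norm.

\begin{Th}\label{main}
Let $\frac12-\lambda_1<\beta<\frac12<\gamma$, where $\gamma-\frac12$ is none of the numbers $\mu_j$. Let
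$(u,p)\in W_\beta^{2,1}\times L_2(\R_+,V_\beta^1)$ solve {\em(\ref{stokes1}), (\ref{stokes2})} with
\[
f\in L_2(\R_+,V_\delta^0),\quad g\in L_2(\R_+,V_\delta^1),\quad\partial_tg\in L_2\big(\R_+,(V_{-\delta}^1)^*\big)\qquad\mbox{for }\delta=\beta\mbox{ and }\delta=\gamma.
\]
Consider the two cases
\begin{itemize}
\item[{\em(a)}] $\gamma<\frac32$, with $J=\{j\ge1:\ \mu_j<\gamma-\frac12\}$;
\item[{\em(b)}] $\gamma<\min(\lambda_1,\mu_2)+\frac32$ and $\int_Kg(x,t)\,dx=0$ for almost all $t$, with $J=\{j\ge2:\ \mu_j<\gamma-\frac12\}$.
\end{itemize}
In either case,
\begin{equation}\label{final}
(u,p)(x,t)=\sum_{j\in J}\int_0^t\!\int_KG_j(x,y,t-\tau)\,(f,g)(y,\tau)\,dy\,d\tau+(v,q)(x,t),
\end{equation}
where the kernels $G_j$ satisfy {\em(\ref{G})} and
\[
\|v\|_{W_\gamma^{2,1}}+\|q\|_{L_2(\R_+,V_\gamma^1)}\le C\Big(\|f\|_{L_2(\R_+,V_\gamma^0)}+\|g\|_{L_2(\R_+,V_\gamma^1)}
+\|\partial_tg\|_{L_2(\R_+,(V_{-\gamma}^1)^*)}\Big).
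\]
The constant $C$ does not depend on the data.
\end{Th}

P r o o f. Since $u$, and with it $g=-\nabla\cdot u$, vanishes at $t=0$, the Laplace transforms of $\partial_tu$ and $\partial_tg$ are $s\tilde u$ and $s\tilde g$.
Hence $W=(\tilde u,\tilde p)$ and $F=(\tilde f,\tilde g)$ satisfy the conditions of Theorem \ref{res} for $\re s>0$. The sum in (\ref{dec}) is holomorphic in this
half-plane, and it is the transform of the sum in (\ref{final}). Thus $W''=(\tilde v,\tilde q)$ is holomorphic as well. We square the estimate in (\ref{dec}) and integrate it
over the lines $\re s=\mbox{const}>0$. The Paley--Wiener theorem for functions with values in a Hilbert space then gives the asserted estimate of $(v,q)$. \hfill$\Box$

\begin{Rem}\label{compare}
{\em We compare our notation with that of \cite{kr}, where a double index $(j,k)$ is used instead of repeating multiple eigenvalues.

1) The singular function $u_0^{(-j,k)}$ of \cite{kr} is the field $U_{-j}$ in (\ref{Z}) with
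\[
b_{-j}=\nabla h_{-j}-\chi(\nu/r)\,\big(\nabla h_{-j}-(\nabla h_{-j}\cdot\nabla\nu)\,\nabla\nu\big),
\]
where $\chi$ is a cut-off function equal to $1$ near $0$. This field vanishes on the boundary. It has locally bounded second derivatives exactly when
$u_0^{(-j,k)}$ does. The latter property is used in \cite{kr} and holds, for instance, if $\partial\Omega\in C^{3,\sigma}$. The choice $b_{-j}=0$ works for every boundary of class $C^{2,\sigma}$.

2) The pairs $(V^{(j,k)},Q^{(j,k)})$ of \cite{kr} are dual solutions in our sense. By Lemma \ref{dual}, they coincide with $Y_j$, except possibly for a constant
in the pressure if $\mu_j\ge1$. Such indices occur only in case (b), where the constant drops out of (\ref{final}). For $\mu_j>1$, it is a multiple of
$s^{-\mu_j/2}$ by homogeneity, so it does not affect Lemmas \ref{point} and \ref{kernel} either. Thus Theorem \ref{main} yields the singular terms and the estimates of
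\cite[Theorem 3.4, Lemma 3.1]{kr}.}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{adn} Agmon, S., Douglis, A., Nirenberg, L., Estimates near the boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions II, Comm. Pure Appl. Math. {\bf 17} (1964) 35--92.

\bibitem{ac} Aguilar, J., Combes, J.~M., A class of analytic perturbations for one-body Schr\"odinger Hamiltonians,
Comm. Math. Phys. {\bf 22} (1971) 269--279.

\bibitem{galdi} Galdi, G.~P., An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems,
2nd ed., Springer, New York 2011.

\bibitem{kon} Kondrat'ev, V.~A., Boundary value problems for elliptic equations in domains with conical or angular points,
Trudy Moskov. Mat. Obshch. {\bf 16} (1967) 209--292.

\bibitem{kmr-97} Kozlov, V.~A., Maz'ya, V.~G., Rossmann, J., Elliptic boundary value problems in domains with point singularities,
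Math. Surveys Monogr. {\bf 52}, Amer. Math. Soc., Providence 1997.

\bibitem{kmr-01} Kozlov, V.~A., Maz'ya, V.~G., Rossmann, J., Spectral problems associated with corner singularities of solutions to
elliptic equations, Math. Surveys Monogr. {\bf 85}, Amer. Math. Soc., Providence 2001.

\bibitem{kr-16} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone, J. Differential Equations {\bf 260} (2016)
8277--8315; arXiv:1512.03190.

\bibitem{kr} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone: asymptotics of solutions at infinity,
arXiv:1803.01642 (2018).

\bibitem{kr-v} Kozlov, V., Rossmann, J., On the behavior of solutions of the nonstationary Stokes system near the vertex of a cone,
arXiv:1803.11025 (2018).

\bibitem{mp-77} Maz'ya, V.~G., Plamenevskii, B.~A., On the coefficients in the asymptotics of solutions of elliptic boundary value problems
in domains with conical points, Math. Nachr. {\bf 76} (1977) 29--60.

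\bibitem{mr-10} Maz'ya, V.~G., Rossmann, J., Elliptic equations in polyhedral domains, Math. Surveys Monogr. {\bf 162},
Amer. Math. Soc., Providence 2010.

\bibitem{np-94} Nazarov, S.~A., Plamenevsky, B.~A., Elliptic problems in domains with piecewise smooth boundaries,
De Gruyter Exp. Math. {\bf 13}, Berlin 1994.

\end{thebibliography}

\end{document}
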